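# Reasoning About Teams: On the Validity and Implication Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Linear temporal logic with synchronous team semantics* (TeamLTL, for short) was proposed by Krebs, Meier, Virtema, and Zimmermann for the specification of hyperproperties. Its formulas are evaluated on sets of traces, and its disjunction quantifies over all ways of splitting such a set. Satisfiability reduces to that of LTL, but the validity and implication problems have remained open.

We settle both. Validity is decidable and NExpTime-complete, also in the presence of Boolean disjunction and propositional dependence atoms. The same holds for model checking of the full logic on strongly connected Kripke structures. Implication and equivalence, in contrast, are $\Pi^1_2$-complete. The upper bounds rest on analogues of the behavioral Skolem functions of Strategy Logic. We use them to show that every split needed to verify a valid formula can be made by decision trees of quadratic depth.

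## 1. Introduction

Many requirements in security and distributed computing compare several executions of a system. They are known as *hyperproperties* [CS10]. One way to specify them is to add trace quantifiers to LTL, as in HyperLTL [CFK+14]. Another, due to Krebs, Meier, Virtema, and Zimmermann [KMVZ18, KMVZ24], keeps the syntax of LTL and evaluates formulas on a set of traces, called a *team*. In the resulting logic TeamLTL, time advances in lockstep on the whole team. Thus $\mathsf F p$ asks for one moment at which all traces satisfy $p$. The disjunction $\varphi_1\vee\varphi_2$, called *splitjunction*, asks for a division of the team into a part satisfying $\varphi_1$ and a part satisfying $\varphi_2$.

Satisfiability of TeamLTL is PSpace-complete, because a satisfiable formula has a model with a single trace [KMVZ18]. Validity and implication were left open in that work, and we know of no later work that decides either. Single traces do not suffice here. A formula is valid exactly when the uncountable team of all traces satisfies it. Each splitjunction then ranges over arbitrary subsets of that team, and under $\mathsf G$ a new subset may be chosen at every moment.

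We prove the following results.

- Validity is NExpTime-complete (Theorem 5.6).
- Model checking on strongly connected Kripke structures is NExpTime-complete, with no restriction on the formula (Theorem 5.6). This covers every system that can always return to its initial state.
- Implication and equivalence are $\Pi^1_2$-complete (Theorem 4.4). Hence neither has a sound and complete effective proof system.

Our method has a parallel in the work of Mogavero, Murano, Perelli, and Vardi on One-Goal Strategy Logic [MMPV14, MMPV17]. They first replace quantification over strategies by *behavioral* Skolem functions, which make their choices locally at each history. They then use this locality to shrink a model to a bounded one. We borrow their behavioral viewpoint and take two analogous steps for quantification over subteams.

In TeamLTL, a Skolem function only needs to see the subformulas and moments visited so far. Consequently, whenever it fails on a trace, a few positions of that trace certify the failure. In a strongly connected structure, two such certificates can be combined on one trace unless they lie close together. This lets us replace an arbitrary split by shallow decision trees. Compressing time then leaves a finite game, with witnesses of exponential size.

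**Related works.** Earlier algorithms for synchronous TeamLTL restrict either the formula or the size of the team. Checking a finite team of ultimately periodic traces is PSpace-complete, and model checking without splitjunctions is in PSpace [KMVZ18, KMVZ24]. Virtema et al. give ExpSpace algorithms for the left-flat and $k$-coherent fragments. They also use counter machines to prove undecidability for an extension with inclusion atoms and Boolean disjunction [VHF+21]. With Boolean negation, satisfiability and model checking are equivalent to third-order arithmetic [Lüc20]. Asynchronous semantics are studied in [GMOV22, KSV23], and an inquisitive variant without splitjunction in [BLMM25]. Model checking on arbitrary structures is not treated here.

Several of our ingredients have precedents. Writing a formula as a Boolean disjunction of flat formulas is standard in propositional team logic [YV16], and Theorem 4.2 is an infinitary temporal version of this. Our NExpTime lower bound follows Virtema's reduction for propositional dependence logic [Vir17]; the added step is to eliminate dependence atoms at polynomial cost. Theorem 4.9 adapts the proof that decision-tree depth is at most the product of the two certificate complexities [BI87, Tar89, HH91]. The compression of time is an Ehrenfeucht–Fraïssé argument in the style of [FR79]. Forcing two independently chosen functions to coincide, as in Section 3.2, is a familiar use of branching quantifiers [Hen61].

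**Outline.** Section 2 defines the logic, and Section 3 proves the lower bounds. Section 4 gives the behavioral semantics. From it we derive the upper bound for implication and the decision-tree split property. Section 5 bounds the relevant moments of time and presents the decision procedure.

## 2. Team Temporal Logic

We describe the structures in Subsection 2.1, the formulas in Subsection 2.2, and their meaning in Subsection 2.3.

### 2.1. Underlying framework

Let $\mathrm{AP}$ be a finite set of atomic propositions.

**Definition 2.1 (Kripke Structures).** A *Kripke structure* is a tuple $\mathcal K=(W,\to,\eta,I)$. Here $W$ is a finite set of states, $\to$ is an edge relation in which every state has a successor, $\eta:W\to2^{\mathrm{AP}}$ is a labeling, and $I\subseteq W$ is a non-empty set of initial states. A *path* is a sequence $t\in W^\omega$ with $t(0)\in I$ and $t(i)\to t(i+1)$ for all $i$. The set of paths is $\mathrm{Pth}(\mathcal K)$.

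We write $u\to^\ell v$ if there is a walk of length $\ell$ from $u$ to $v$. The structure is *strongly connected* if every state reaches every state. A *team* is a set $T\subseteq W^\omega$, and $T(i)=\{t(i):t\in T\}$.

**Example 2.2 (Full Structure).** The *full structure* has $W=I=2^{\mathrm{AP}}$, all possible edges, and the identity labeling. It is strongly connected. Its paths are all the *traces* over $\mathrm{AP}$.

### 2.2. Syntax

**Definition 2.3 (Syntax).** TeamLTL formulas are generated by
$$\varphi::=p\mid\neg p\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\mathsf X\varphi\mid\varphi\,\mathsf U\,\varphi\mid\varphi\,\mathsf R\,\varphi ,$$
where $p\in\mathrm{AP}$. The logic TeamLTL$^+$ also has the *Boolean disjunction* $\varphi\sqcup\varphi$ and the *dependence atoms* $\mathrm{dep}(p_1,\dots,p_k;p)$, whose arguments are propositions.

Literals and dependence atoms are called *atoms*. We put $\top=p\vee\neg p$, $\bot=p\wedge\neg p$, $\mathsf F\varphi=\top\,\mathsf U\,\varphi$, and $\mathsf G\varphi=\bot\,\mathsf R\,\varphi$. The size $|\varphi|$ is the number of symbols in $\varphi$. We prove all lower bounds for TeamLTL and all upper bounds for TeamLTL$^+$.

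### 2.3. Semantics

A set $S\subseteq W$ *supports* $p$ if all its states are labeled with $p$, and supports $\neg p$ if none is. It supports $\mathrm{dep}(p_1,\dots,p_k;p)$ if any two of its states that agree on $p_1,\dots,p_k$ also agree on $p$.

**Definition 2.4 (Semantics).** For a team $T$ and $i\in\mathbb N$:

1. $T,i\models\alpha$, for an atom $\alpha$, if $T(i)$ supports $\alpha$.
2. $T,i\models\varphi_1\wedge\varphi_2$ if both formulas hold at $T,i$, and $T,i\models\varphi_1\sqcup\varphi_2$ if at least one does.
3. $T,i\models\varphi_1\vee\varphi_2$ if $T=T_1\cup T_2$ with $T_1,i\models\varphi_1$ and $T_2,i\models\varphi_2$.
4. $T,i\models\mathsf X\varphi$ if $T,i+1\models\varphi$.
5. $T,i\models\varphi_1\,\mathsf U\,\varphi_2$ if, for some $k\ge i$, we have $T,k\models\varphi_2$ and $T,j\models\varphi_1$ for all $j\in[i,k)$.
6. $T,i\models\varphi_1\,\mathsf R\,\varphi_2$ if, for all $k\ge i$, we have $T,k\models\varphi_2$ or $T,j\models\varphi_1$ for some $j\in[i,k)$.

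We write $T\models\varphi$ for $T,0\models\varphi$. Three standard facts follow by induction on formulas.

- *Downward closure.* The empty team satisfies every formula, and satisfaction passes to subteams.
- *Locality.* Satisfaction of $\varphi$ at $T,i$ depends only on the set of label sequences of $T$ from time $i$ on, restricted to the propositions of $\varphi$. So the definition agrees with [KMVZ18].
- *Flatness.* A formula built from literals with $\wedge,\vee,\mathsf X,\mathsf G$ is *flat*: a team satisfies it iff each of its members does so classically.

A formula is *valid* if every team of traces satisfies it. We say that $\varphi$ *implies* $\psi$ if every team of traces satisfying $\varphi$ satisfies $\psi$. Two formulas are *equivalent* if each implies the other. *Model checking* asks whether $\mathrm{Pth}(\mathcal K)\models\varphi$. By downward closure and locality, validity of $\varphi$ is model checking on the full structure over the propositions of $\varphi$.

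**Example 2.5 (Bounded Termination).** The formula $\mathsf Fp\vee\mathsf G\neg p$ is valid in LTL. In TeamLTL, it says that the traces that ever satisfy $p$ do so at a common moment, so it is not valid. The formula $\mathsf Fp\vee\mathsf F\neg p$ is valid in both logics.

## 3. Hardness results

We first treat validity and model checking, and then implication.

### 3.1. Hard validity

A *dependency quantified Boolean formula* (DQBF, for short) has universal variables $x_0,\dots,x_{n-1}$ and existential variables $x_n,\dots,x_{N-1}$. It also has a set $S_y\subseteq[0,n)$ for each $y\in[n,N)$, and a propositional matrix $\beta$ in negation normal form. It is *true* if there are functions $g_y:\{0,1\}^{S_y}\to\{0,1\}$ such that $\beta$ holds whenever $x_y=g_y((x_j)_{j\in S_y})$ for all $y$. Truth is NExpTime-complete [PRA01].

Let $L=2n+2$, and take propositions $v,o_0,\dots,o_{L-1}$. A trace is *clocked* if, for all $i,j<L$, the proposition $o_j$ holds at time $i$ iff $i=j$. A trace gives $x_j$ the value of $v$ at time $L+j$. From a time $i<L$, this value is tested by
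$$\langle x_j\rangle_i=\mathsf X^{L+j-i}v,\qquad\langle\neg x_j\rangle_i=\mathsf X^{L+j-i}\neg v .$$

For each $y\in[n,N)$ we define formulas $\delta^y_n,\dots,\delta^y_0$. The first is
$$\delta^y_n=o_{2n}\ \mathsf U\ \big((o_{2n}\wedge\langle x_y\rangle_{2n})\vee(o_{2n+1}\wedge\langle\neg x_y\rangle_{2n+1})\big).$$
For $j<n$ with $j\notin S_y$, let $\delta^y_j=\mathsf X\mathsf X\delta^y_{j+1}$. For $j\in S_y$, let
$$\delta^y_j=\big((o_{2j}\wedge\langle x_j\rangle_{2j})\vee(o_{2j+1}\wedge\langle\neg x_j\rangle_{2j+1})\vee\nu^y_j\big)\ \mathsf U\ o_{2j+2},$$
where $\nu^y_j=(\neg o_{2j+2})\,\mathsf U\,(o_{2j+2}\wedge\delta^y_{j+1})$. Each $\delta^y_j$ contains one copy of $\delta^y_{j+1}$, so all these formulas have polynomial size.

**Lemma 3.1 (Dependence Encoding).** Let $T$ be a team of clocked traces. Then $T,2j\models\delta^y_j$ iff, on $T$, the value of $x_y$ is a function of the values of the $x_i$ with $i\in S_y$ and $i\ge j$.

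*Proof.* We use downward induction on $j$, and may assume $T\ne\emptyset$. For $j=n$, the witness of the until is $2n$ or $2n+1$, because $o_{2n}$ fails at $2n+1$. The first choice says that $x_y$ is constantly true, and the second that it is constantly false. The case $j\notin S_y$ is immediate.

Let $j\in S_y$. The least possible witness of the outer until is $2j+2$, and a larger one only adds obligations. So $\delta^y_j$ holds iff its left argument holds at times $2j$ and $2j+1$. At either time, a subteam satisfies $\nu^y_j$ iff it satisfies $\delta^y_{j+1}$ at time $2j+2$. By downward closure, the obligation at $2j$ says that the traces with $x_j=0$ form such a subteam. The obligation at $2j+1$ says the same of the traces with $x_j=1$. The induction hypothesis gives the claim. ∎

**Theorem 3.2 (Validity Hardness).** For TeamLTL, validity and model checking on strongly connected structures with one initial state are NExpTime-hard.

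*Proof.* Obtain $\beta'$ from $\beta$ by replacing each literal $\ell$ by $\langle\ell\rangle_0$, and put $\chi=\beta'\vee\bigvee_y\delta^y_0$. Let $T$ be any team of clocked traces that realizes all valuations of $x_0,\dots,x_{N-1}$. We claim that $T\models\chi$ iff the DQBF is true.

Given witnesses $g_y$, let $T_y$ consist of the traces on which $x_y=1-g_y$. By Lemma 3.1, $T_y\models\delta^y_0$. All remaining traces satisfy the flat formula $\beta'$.

Conversely, suppose $T\models\chi$, and let $T_y$ be the part assigned to $\delta^y_0$. By Lemma 3.1, we can choose $g_y$ so that $x_y=1-g_y$ on $T_y$. A trace with $x_y=g_y$ for all $y$ lies in no $T_y$, and hence satisfies $\beta'$. This proves the claim.

For validity, consider the flat formula
$$\kappa=\bigvee_{i<L}\mathsf X^i\neg o_i\ \vee\bigvee_{i,j<L,\ i\ne j}\mathsf X^io_j ,$$
which says that a trace is not clocked. Then $\kappa\vee\chi$ is valid iff the team of all clocked traces satisfies $\chi$.

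For model checking, arrange $L+N$ layers in a ring. Layer $i<L$ has one state, labeled $\{o_i\}$. Each other layer has two states, labeled $\{v\}$ and $\emptyset$. Include all edges from each layer to the next, and start in layer $0$. This structure is strongly connected, and the claim applies to its traces. ∎

### 3.2. Undecidable implication

A *real-time Büchi one-counter automaton* has finitely many states, an initial state, and a set of accepting states. Each transition has a source and a target, reads one letter, tests whether the counter is zero or positive, and adds $-1$, $0$, or $1$ to it. The counter starts at $0$ and stays in $\mathbb N$. A word is accepted if some run on it visits accepting states infinitely often.

Finkel proved that it is $\Pi^1_2$-complete to decide whether such an automaton accepts all infinite words [Fin09]. We may take the alphabet to be $\{0,1\}$. Indeed, we can map the binary blocks of a fixed length onto the original alphabet, and let the automaton collect a block before simulating a transition. Fix such an automaton $\mathcal A$, with transitions $\tau_0,\dots,\tau_{M-1}$ and $M\ge1$.

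**The conclusion.** We use the fixed formula
$$\psi^\star=\mathsf G(\neg a\vee\mathsf F\neg x)\ \vee\ \mathsf G(\neg b\vee\mathsf F\neg y).$$
A trace *displays* $(k,u,l,v)$ if $a,x,b,y$ hold on it at times $k,u,l,v$, respectively. A team satisfies the left disjunct iff, for each $k$, there is some $f(k)\ge k$ such that no trace has $a$ at $k$ and $x$ at $f(k)$. The right disjunct is symmetric. Therefore:

> $(\ast)$ $T\models\psi^\star$ iff there are $f,g:\mathbb N\to\mathbb N$ such that, for all $k$ and $l$, we have $f(k)\ge k$, $g(l)\ge l$, and no trace of $T$ displays $(k,f(k),l,g(l))$.

**Run specification.** For $u\ge k$, write $u-k=M\cdot\mathrm{cnt}(k,u)+r$ with $0\le r<M$, and put $\tau(k,u)=\tau_r$. A quadruple $(k,u,l,v)$ with $u\ge k$ and $v\ge l$ is *correct* if the following hold.

1. If $k=l$, then $u=v$.
2. If $k=0$, then $\mathrm{cnt}(k,u)=0$ and the source of $\tau(k,u)$ is initial.
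3. If $k$ is even, then $\mathrm{cnt}(k,u)$ passes the test of $\tau(k,u)$.
4. If $k$ is even and $l=k+2$, then the target of $\tau(k,u)$ is the source of $\tau(l,v)$, and $\mathrm{cnt}(l,v)-\mathrm{cnt}(k,u)$ is the update of $\tau(k,u)$.
5. If $k$ is odd, then $u$ is even. If moreover $l=u$, then the source of $\tau(l,v)$ is accepting.

Intuitively, $f(2s)$ describes step $s$ of a run, and $f(2s+1)$ points to a later accepting step.

**The premise.** Take a further proposition $z$. A trace over $\{a,x,b,y,z\}$ is an *objection* if each of $a,x,b,y$ occurs exactly once, at times $k,u,l,v$ with $u\ge k$ and $v\ge l$, and one of the following holds:

- the quadruple $(k,u,l,v)$ is not correct;
- $k$ is even and $z$ holds at $k+\sigma$, where $\sigma\in\{0,1\}$ is the letter read by $\tau(k,u)$.

A trace is *admissible* if it is an objection or one of $a,x,b,y$ never occurs on it.

The admissible traces are those on which a suitable finite automaton, computable from $\mathcal A$, has an infinite run. To see this, let $\tau(k,u)=\tau_r$ have update $\varepsilon$, and let $\tau(l,v)=\tau_{r'}$. The counter equation in condition 4 reads $v-u=2+r'-r+M\varepsilon$, and the zero test reads $u-k<M$. So it suffices to record:

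- the residues of the four positions modulo $2M$;
- their order, and their distances up to $2M+2$;
- whether $k=0$, and the values of $z$ at $k$ and $k+1$;
- whether one of $a,x,b,y$ has been repeated.

From one step after all four propositions have appeared, the automaton blocks as soon as this record shows that the trace is not an objection.

Take a proposition $s_q$ for each state $q$ of this automaton, and let $q_0$ be initial. For a letter $\xi$, let $\hat\xi$ be the conjunction of literals that describes it. With one more proposition $e$, put
$$\gamma=s_{q_0}\wedge\mathsf G\bigwedge_q\Big(\neg s_q\vee\bigvee_{q\xrightarrow{\xi}q'}(\hat\xi\wedge\mathsf Xs_{q'})\Big)\wedge e\wedge\mathsf G\big((e\wedge\mathsf X\neg e)\vee(\neg e\wedge\mathsf Xe)\big).$$
This formula is flat. Its classical models project exactly onto the admissible traces, and they have $e$ exactly at the even times. The premise is
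$$\varphi_{\mathcal A}=\gamma\wedge\mathsf G\big(\neg e\vee(e\,\mathsf U\,\neg z)\big).$$

**Construction correctness.**

**Theorem 3.3 (Implication Hardness).** The formula $\varphi_{\mathcal A}$ implies $\psi^\star$ iff $\mathcal A$ accepts every word. Hence implication in TeamLTL is $\Pi^1_2$-hard, even with a fixed conclusion.

*Proof.* For $w\in\{0,1\}^\omega$, let $T_w$ be the team of all classical models of $\gamma$ on which $z$ is false at every time $2s+w_s$. Consider a non-empty team that satisfies $\gamma$. At time $2s$, the witness of $e\,\mathsf U\,\neg z$ can only be $2s$ or $2s+1$. So the models of $\varphi_{\mathcal A}$ are exactly the subsets of the teams $T_w$. By downward closure, it suffices to prove that $T_w\models\psi^\star$ iff $\mathcal A$ accepts $w$.

Let $u\ge k$ and $v\ge l$. We claim that some trace of $T_w$ displays $(k,u,l,v)$ iff the quadruple is not correct, or $k=2s$ and $\tau(k,u)$ reads a letter $\sigma\ne w_s$. In the first case, take the objection on which $z$ never holds. In the second, take the objection with $z$ only at $2s+\sigma$. Conversely, a displaying trace of $T_w$ is an objection, and it cannot have $z$ at $2s+w_s$. This proves the claim.

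By $(\ast)$, then, $T_w\models\psi^\star$ iff there are $f$ and $g$ such that every $(k,f(k),l,g(l))$ is correct and every $\tau(2s,f(2s))$ reads $w_s$.

Suppose such functions exist. Condition 1 gives $f=g$. By conditions 2–4, the transitions $\tau(2s,f(2s))$, taken with counter values $\mathrm{cnt}(2s,f(2s))$, form a run on $w$. By condition 5, this run is accepting.

Conversely, suppose an accepting run on $w$ takes the transition $\tau_{r_s}$ with counter value $c_s$ at step $s$. Put $f(2s)=2s+Mc_s+r_s$. Put $f(2s+1)=2s'$ for some step $s'>s$ with an accepting source. Then $f$ and $g=f$ meet the requirements. ∎

## 4. What makes validity decidable?

The premise $\varphi_{\mathcal A}$ links positions that lie arbitrarily far apart on a trace. We now show that, without such links, splits can be chosen in a simple form. Subsection 4.1 removes the quantification over subteams, for arbitrary teams. Subsection 4.2 draws the consequence for strongly connected structures.

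### 4.1. Behavioral semantics

**Definition 4.1 (Behavioral Skolem Functions).** A *behavioral Skolem function* (BSF, for short) $\theta$ for $(\varphi,i)$ and its *outcome* $\mathrm{out}(\theta)\subseteq W^\omega$ are defined by recursion on $\varphi$.

- For an atom, $\theta$ is a set $S\subseteq W$ that supports it, and $\mathrm{out}(\theta)=\{t:t(i)\in S\}$.
- For $\varphi_1\vee\varphi_2$, it is a pair of BSFs $\theta_1,\theta_2$ for $(\varphi_1,i)$ and $(\varphi_2,i)$, and $\mathrm{out}(\theta)=\mathrm{out}(\theta_1)\cup\mathrm{out}(\theta_2)$.

In the remaining cases, $\mathrm{out}(\theta)$ is the intersection of the outcomes of the BSFs listed.

- For $\varphi_1\wedge\varphi_2$, it consists of BSFs for $(\varphi_1,i)$ and $(\varphi_2,i)$.
- For $\varphi_1\sqcup\varphi_2$, it consists of an index $b\in\{1,2\}$ and a BSF for $(\varphi_b,i)$.
- For $\mathsf X\varphi_1$, it consists of a BSF for $(\varphi_1,i+1)$.
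- For $\varphi_1\,\mathsf U\,\varphi_2$, it consists of a number $k\ge i$, a BSF for $(\varphi_2,k)$, and a BSF for $(\varphi_1,j)$ for each $j\in[i,k)$.
- For $\varphi_1\,\mathsf R\,\varphi_2$, it consists of some $k\in\mathbb N\cup\{\infty\}$ with $k\ge i$, a BSF for $(\varphi_2,j)$ for each finite $j\in[i,k]$, and a BSF for $(\varphi_1,k)$ if $k$ is finite.

Intuitively, a *history* is a finite sequence of subformula occurrences, each paired with a time. A BSF makes one local choice at each history, without seeing any team or trace. In particular, it can be coded by a function $\mathbb N\to\mathbb N$.

**Theorem 4.2 (Behavioral Semantics).** We have $T,i\models\varphi$ iff $T\subseteq\mathrm{out}(\theta)$ for some BSF $\theta$ for $(\varphi,i)$.

*Proof.* We use induction on $\varphi$. For atoms, the claim holds because every subset of a supporting set is supporting.

Consider $\varphi_1\vee\varphi_2$. A split with $T_b\subseteq\mathrm{out}(\theta_b)$ gives $T\subseteq\mathrm{out}(\theta_1)\cup\mathrm{out}(\theta_2)$. Conversely, this inclusion gives the split $T_b=T\cap\mathrm{out}(\theta_b)$.

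For $\varphi_1\,\mathsf R\,\varphi_2$, consider the first time $k\ge i$ at which $T$ satisfies $\varphi_1$, with $k=\infty$ if there is none. This shows that the formula holds iff, for some $k\in[i,\infty]$, the team satisfies $\varphi_2$ at every finite $j\in[i,k]$, and satisfies $\varphi_1$ at $k$ if $k$ is finite.

In this case and all remaining ones, satisfaction thus means that, after one local choice, the same team $T$ meets all the obligations listed in Definition 4.1. Apply the induction hypothesis to each obligation and intersect the outcomes. ∎

Let $t\notin\mathrm{out}(\theta)$. A *$\theta$-certificate* for $t$ is a finite set $E\subseteq\mathbb N$ such that no sequence agreeing with $t$ on $E$ belongs to $\mathrm{out}(\theta)$.

**Lemma 4.3 (Small Certificates).** Let $\theta$ be a BSF for $(\varphi,i)$. Every $t\notin\mathrm{out}(\theta)$ has a $\theta$-certificate of size at most $|\varphi|$.

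*Proof.* We use induction on $\varphi$. For an atom, take $\{i\}$. If the outcome is an intersection, then $t$ misses one of its members, and a certificate for that member suffices. For a splitjunction, take the union of one certificate for each side. ∎

**Theorem 4.4 (Implication).** Implication and equivalence are $\Pi^1_2$-complete for TeamLTL and for TeamLTL$^+$.

*Proof.* By Theorem 4.2, $\varphi$ implies $\psi$ iff, for every BSF $\theta$ for $(\varphi,0)$, there is a BSF $\theta'$ for $(\psi,0)$ with $\mathrm{out}(\theta)\subseteq\mathrm{out}(\theta')$. Being the code of a BSF is an arithmetical property.

Following Definition 4.1, one can enumerate, recursively in $\theta$, basic open sets whose union is the complement of $\mathrm{out}(\theta)$. By compactness of $W^\omega$, the inclusion holds iff each set enumerated for $\theta'$ is covered by finitely many sets enumerated for $\theta$. This is arithmetical in $\theta$ and $\theta'$. Hence implication, and with it equivalence, is in $\Pi^1_2$.

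Hardness of implication is Theorem 3.3. It carries over to equivalence, because $\varphi$ implies $\psi$ iff $\varphi$ is equivalent to $\varphi\wedge\psi$. ∎

### 4.2. Decision-tree split property

From now on, $\mathcal K$ is strongly connected.

**Lemma 4.5 (Periodicity).** There are integers $1\le\pi\le|W|$ and $1\le D\le|W|^3$, and a map $\mathrm{cl}:W\to\mathbb Z/\pi\mathbb Z$, such that:

1. every edge increases $\mathrm{cl}$ by one;
2. for $\ell\ge D$, we have $u\to^\ell v$ iff $\mathrm{cl}(v)-\mathrm{cl}(u)\equiv\ell\pmod\pi$.

One can always take $D=|W|^3$. For the full structure, one can take $\pi=D=1$.

*Proof.* Let $\pi$ be the greatest common divisor of the cycle lengths. We use two classical facts [BR91, Chapter 3]. First, there is a map $\mathrm{cl}$ satisfying (1) such that $\to^\pi$ is primitive on each of its classes. Second, in a primitive digraph with $s$ vertices, any two vertices are joined by a walk of every length at least $(s-1)^2+1$ (Wielandt's bound).

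Let $\ell\ge|W|^3$ have the right residue. Take any $\ell\bmod\pi$ steps from $u$, which leads into the class of $v$. Then reach $v$ in $\lfloor\ell/\pi\rfloor\ge|W|^2$ steps of $\to^\pi$. The other direction of (2) follows from (1). The claim about the full structure is immediate. ∎

Fix such $\pi$, $D$, and $\mathrm{cl}$.

**Definition 4.6 (Cubes).** A *cube* $c$ is the restriction of a path to a finite set of positions containing $0$. The set of paths extending $c$ is $[c]$. A *description* $\Delta$ is a finite set of cubes. We put $[\Delta]=\bigcup_{c\in\Delta}[c]$ and $\mathrm{supp}(\Delta)=\{0\}\cup\bigcup_{c\in\Delta}\mathrm{dom}(c)$.

Walks can be concatenated, and every state has a successor. This gives the following criterion.

> $(\dagger)$ A finite partial map $c:\mathbb N\rightharpoonup W$ defined at $0$ is a cube iff $c(0)\in I$ and $c(j)\to^{j'-j}c(j')$ for all consecutive elements $j<j'$ of $\mathrm{dom}(c)$.

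**Lemma 4.7 (Gluing).** Let $t,t'\in[c]$, and let $E,E'\subseteq\mathbb N$ be finite. Suppose that every element of $E'\setminus\mathrm{dom}(c)$ has distance at least $D$ from every element of $E$. Then some path in $[c]$ agrees with $t$ on $E$ and with $t'$ on $E'$.

*Proof.* Since $D\ge1$, we have $E\cap E'\subseteq\mathrm{dom}(c)$. So $c\cup t|_E\cup t'|_{E'}$ is a partial map. We check $(\dagger)$ for consecutive positions $j<j'$ of its domain.

If both lie in $\mathrm{dom}(c)\cup E$, then $t$ supplies the required walk. If both lie in $\mathrm{dom}(c)\cup E'$, then $t'$ does. Otherwise, one lies in $E$ and the other in $E'\setminus\mathrm{dom}(c)$, so $j'-j\ge D$. Since $t(0)=t'(0)$, the classes of the two states differ by $j'-j$ modulo $\pi$. Lemma 4.5 supplies the walk. ∎

**Definition 4.8 (Decision-Tree Splits).** A *decision tree* over a cube $c$ is a finite tree of cubes with root $c$. Each inner node $c'$ queries a position $j\notin\mathrm{dom}(c')$. Its children are all the cubes that extend $c'$ to the domain $\mathrm{dom}(c')\cup\{j\}$.

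A *$q$-split* of a description $\Delta$ is a pair $(\Delta_1,\Delta_2)$ obtained by choosing a decision tree of depth at most $q$ over each $c\in\Delta$, and placing each leaf in $\Delta_1$ or in $\Delta_2$.

Every $q$-split satisfies $[\Delta]=[\Delta_1]\cup[\Delta_2]$. Every inner node has a child, so each queried position belongs to $\mathrm{supp}(\Delta_1\cup\Delta_2)$.

**Theorem 4.9 (Decision-Tree Split Property).** Let $|\varphi_1|,|\varphi_2|\le n$. Then $[\Delta],i\models\varphi_1\vee\varphi_2$ iff $\Delta$ has a $2Dn^2$-split $(\Delta_1,\Delta_2)$ with $[\Delta_1],i\models\varphi_1$ and $[\Delta_2],i\models\varphi_2$.

*Proof idea.* Take a path rejected by the first disjunct, and query all positions near its certificate. Every certificate against the second disjunct must contain a newly queried position, since otherwise gluing would give a path rejected by both. Certificates have size at most $n$, so $n$ rounds suffice.

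*Proof.* The direction from right to left is immediate. For the converse, Theorem 4.2 gives BSFs $\theta_1,\theta_2$ for $(\varphi_1,i)$ and $(\varphi_2,i)$ whose outcomes $C_1,C_2$ cover $[\Delta]$.

Call a cube $c$ *decided* if $[c]\subseteq C_1$ or $[c]\subseteq C_2$. Say that $c$ has *rank at most $r$* if every $t'\in[c]\setminus C_2$ has a $\theta_2$-certificate $E'$ with $|E'\setminus\mathrm{dom}(c)|\le r$. We prove the following claim by induction on $r$.

> If $[c]\subseteq C_1\cup C_2$ and $c$ has rank at most $r$, then there is a decision tree over $c$ of depth at most $2Dnr$ whose leaves are all decided.

If $c$ is decided, take the tree with one node. Otherwise, choose $t\in[c]\setminus C_1$. By Lemma 4.3, it has a $\theta_1$-certificate $E$ with $|E|\le n$. Let $Q$ be the set of positions at distance less than $D$ from some element of $E$. Then $|Q|\le2Dn$.

Let $t'\in[c]\setminus C_2$, and let $E'$ be any $\theta_2$-certificate for $t'$. Then $E'\setminus\mathrm{dom}(c)$ meets $Q$. If it did not, Lemma 4.7 would give a path in $[c]$ that agrees with $t$ on $E$ and with $t'$ on $E'$. That path would lie in neither $C_1$ nor $C_2$.

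Since $c$ is not decided, such a $t'$ exists, and therefore $r\ge1$. Query the positions of $Q\setminus\mathrm{dom}(c)$ one after another. By the preceding paragraph, every resulting cube has rank at most $r-1$. Attaching the trees given by the induction hypothesis proves the claim.

By Lemma 4.3, every cube has rank at most $n$. Apply the claim to each $c\in\Delta$. Put a leaf $c'$ in $\Delta_1$ if $[c']\subseteq C_1$, and in $\Delta_2$ otherwise. Then $[\Delta_b]\subseteq C_b$ for $b=1,2$, and Theorem 4.2 gives $[\Delta_b],i\models\varphi_b$. ∎

## 5. Decidability of validity

Theorem 4.9 bounds the number of positions that a split inspects, but these positions may still be arbitrarily large. Subsection 5.1 bounds their values, and Subsection 5.2 gives the algorithm.

Fix a TeamLTL$^+$ formula $\varphi$, and put
$$n=|\varphi|,\qquad q=2Dn^2,\qquad m=(1+qn)\,|W|^{1+qn},\qquad\lambda=2m+1 .$$
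A description has *level $r$* if it contains at most $|W|^{1+qr}$ cubes, each defined on at most $1+qr$ positions. We record three consequences of this definition.

- The description $\Delta_0=\{\{0\mapsto w\}:w\in I\}$ has level $0$, and $[\Delta_0]=\mathrm{Pth}(\mathcal K)$.
- If $\Delta$ has level $r$, then it also has level $r+1$. So does $\Delta_1\cup\Delta_2$, for every $q$-split $(\Delta_1,\Delta_2)$ of $\Delta$.
- A description of level at most $n$ has a support of size at most $m$.

### 5.1. Bounded horizon property

**Definition 5.1 (Similarities).** Let $A\subseteq\mathbb N$ be finite, with $0\in A$. A strictly increasing map $h:A\to\mathbb N$ is a *$d$-similarity* if:

1. $h(0)=0$, and $h(j)\equiv j\pmod\pi$ for all $j\in A$;
2. for consecutive $j<j'$ in $A$, the gaps $j'-j$ and $h(j')-h(j)$ are equal or are both at least $d$.

The inverse of a $d$-similarity is a $d$-similarity, and so is its restriction to any subset containing $0$. A $d$-similarity is also a $d'$-similarity for every $d'\le d$. For a partial map $c$ with domain in $A$, we put $hc=c\circ h^{-1}$. We put $h\Delta=\{hc:c\in\Delta\}$.

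**Lemma 5.2 (Transport).** Let $h$ be a $D$-similarity on $A$, and let $\mathrm{supp}(\Delta)\subseteq A$.

1. The set $h\Delta$ is a description, and $[\Delta](i)=[h\Delta](h(i))$ for all $i\in A$.
2. If $(\Delta_1,\Delta_2)$ is a $q$-split of $\Delta$ with supports in $A$, then $(h\Delta_1,h\Delta_2)$ is a $q$-split of $h\Delta$.

*Proof.* Let $c$ be a partial map with $0\in\mathrm{dom}(c)\subseteq A$. Corresponding gaps of $c$ and $hc$ are either equal, or both at least $D$ and congruent modulo $\pi$. By $(\dagger)$ and Lemma 4.5, $c$ is a cube iff $hc$ is one.

Item 1 follows, because $w\in[\Delta](i)$ iff $c\cup\{i\mapsto w\}$ is a cube for some $c\in\Delta$. For item 2, the same equivalence shows that $h$ maps the children of $c$ under the query $j$ bijectively onto the children of $hc$ under the query $h(j)$. ∎

**Lemma 5.3 (Extension).** Let $d\ge\pi$, let $h$ be a $\lambda d$-similarity on $A$, and let $B\subseteq\mathbb N$ have at most $m$ elements. Then $h$ extends to a $d$-similarity on $A\cup B$ whose values are at most $\max h+\lambda d$.

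*Proof.* For a length $g<2d$, put $\bar g=g$. For $g\ge2d$, let $\bar g$ be the least number that is at least $d$ and congruent to $g$ modulo $\pi$. In both cases $\bar g<2d$ and $\bar g\equiv g\pmod\pi$. Moreover, $g$ and $\bar g$ are equal or both at least $d$.

Place the new points above $\max A$ in order, replacing each gap $g$ by $\bar g$. This raises the maximum by at most $2md$.

Now consider consecutive $j<j'$ in $A$. If $h$ preserves their gap, translate the new points between them. Otherwise, both gaps are at least $(2m+1)d$. The new points cut $[j,j']$ into at most $m+1$ pieces, so one piece has length at least $d$. Give each other piece, of length $g$, the image length $\bar g$. These use at most $2md$ in total. Give the remaining length to the chosen piece. It is at least $d$, and it has the right residue because $h(j')-h(j)\equiv j'-j\pmod\pi$. ∎

For $0\le r\le n$, put
$$d_r=\max(2,|W|,D)\cdot\lambda^{2(n-r)},\qquad H=d_0 .$$
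The *depth* of a subformula occurrence is its distance from the root of $\varphi$. It is less than $n$.

**Definition 5.4 (Bounded Semantics).** For an occurrence $\psi$ of depth $r$, the relation $\Delta,i\Vdash\psi$ is defined as follows.

1. For an atom, it holds if $[\Delta](i)$ supports $\psi$.
2. For $\wedge$, $\sqcup$, and $\mathsf X$, the clauses are those of Definition 2.4, with $\Delta$ and $\Vdash$ in place of $T$ and $\models$.
3. For $\mathsf U$ and $\mathsf R$, the clauses are likewise those of Definition 2.4, except that $k$ ranges over $[i,(r+1)H]$.
4. For $\psi_1\vee\psi_2$, it holds if $\Delta$ has a $q$-split $(\Delta_1,\Delta_2)$, with supports in $[0,(r+1)H]$, such that $\Delta_1,i\Vdash\psi_1$ and $\Delta_2,i\Vdash\psi_2$.

Intuitively, each step down the formula may look $H$ positions further into the future.

**Theorem 5.5 (Bounded Horizon Property).** We have $\mathrm{Pth}(\mathcal K)\models\varphi$ iff $\Delta_0,0\Vdash\varphi$.

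*Proof.* We prove a stronger statement by induction on the occurrence $\psi$.

> Let $\psi$ have depth $r$, and let $\Delta$ have level $r$. Let $h$ be a $d_r$-similarity on $\mathrm{supp}(\Delta)\cup\{i\}$ with values at most $rH$. Then $[\Delta],i\models\psi$ iff $h\Delta,h(i)\Vdash\psi$.

The theorem is the case where $\psi=\varphi$, $\Delta=\Delta_0$, $i=0$, and $h$ is the identity on $\{0\}$.

Since $d_r=\lambda^2d_{r+1}$, Lemma 5.3 can be applied twice in succession, each time to the current similarity or to its inverse. The first application leaves a $\lambda d_{r+1}$-similarity, and the second a $d_{r+1}$-similarity. When the first application is to $h$, its values stay at most $rH+d_r\le(r+1)H$. Before using the induction hypothesis, we always restrict the similarity to the support and the time concerned.

*Atoms, $\wedge$, and $\sqcup$.* Atoms are covered by Lemma 5.2(1). The other two cases follow directly from the induction hypothesis.

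*Next.* Extend $h$ to $i+1$. Since $d_{r+1}\ge2$, the gap of length $1$ is preserved, so $i+1$ is sent to $h(i)+1$. The induction hypothesis applies.

*Splitjunction.* Suppose $[\Delta],i\models\psi_1\vee\psi_2$. Theorem 4.9 gives a $q$-split with $[\Delta_b],i\models\psi_b$ for $b=1,2$. The two supports together contain at most $m$ positions. Extend $h$ to them, obtaining $h'$ with values at most $(r+1)H$. By Lemma 5.2(2), $(h'\Delta_1,h'\Delta_2)$ is a $q$-split of $h\Delta$. The induction hypothesis gives $h'\Delta_b,h(i)\Vdash\psi_b$, as required.

Conversely, let $(\Delta'_1,\Delta'_2)$ witness $h\Delta,h(i)\Vdash\psi_1\vee\psi_2$. Extend $h^{-1}$ to the two supports, and let $h'$ be the inverse of this extension. By Definition 5.4, the values of $h'$ are at most $(r+1)H$. By Lemma 5.2(2), the descriptions $\Delta_b=(h')^{-1}\Delta'_b$ form a $q$-split of $\Delta$. The induction hypothesis gives $[\Delta_b],i\models\psi_b$, and $[\Delta]=[\Delta_1]\cup[\Delta_2]$.

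*Until and release.* Let $\psi_1$ and $\psi_2$ be the two arguments. Call $k\ge i$ and $k'\in[h(i),(r+1)H]$ *matched* if $h\cup\{k\mapsto k'\}$ is a $\lambda d_{r+1}$-similarity. Extending $h$ shows that every such $k$ has a match. Extending $h^{-1}$ shows that every such $k'$ has one.

For matched $k$ and $k'$, the induction hypothesis gives
$$[\Delta],k\models\psi_2\iff h\Delta,k'\Vdash\psi_2 .$$
A second extension pairs any given $j\in[i,k)$ with some $j'\in[h(i),k')$, and any given such $j'$ with some such $j$. The intervals correspond because similarities are increasing. For each pair so obtained, the induction hypothesis gives
$$[\Delta],j\models\psi_1\iff h\Delta,j'\Vdash\psi_1 .$$
So $\psi_1$ takes the same set of truth values on the two intervals. Hence the condition that the until or release clause imposes on $k$ holds iff the bounded condition holds for $k'$. Quantifying existentially over matched pairs settles $\mathsf U$, and quantifying universally settles $\mathsf R$. ∎

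### 5.2. Validity procedure

It remains to guess and check a witness for the bounded semantics.

**Theorem 5.6 (Validity and Model Checking).** For TeamLTL and for TeamLTL$^+$, validity is NExpTime-complete. So is model checking on strongly connected Kripke structures.

*Proof.* The lower bounds are Theorem 3.2. For the upper bounds, by Theorem 5.5 it suffices to decide whether $\Delta_0,0\Vdash\varphi$.

A *witness* is a tree of triples $(\psi,\Delta,i)$ with root $(\varphi,\Delta_0,0)$. Each node records the existential choices in its clause of Definition 5.4, and its children are the resulting obligations. The choices are:

- one side, for $\sqcup$;
- the decision trees and the placement of their leaves, for $\vee$;
- the time $k$, for $\mathsf U$;
- for each admissible $k$, either the obligation $\psi_2$ at $k$ or one obligation $\psi_1$ at some $j\in[i,k)$, for $\mathsf R$.

At each leaf, $\psi$ must be an atom supported by $[\Delta](i)$. By Definition 5.4, a witness exists iff $\Delta_0,0\Vdash\varphi$.

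A witness has height less than $n$, and each node has at most $nH+1$ children. So there are at most $(nH+2)^n$ nodes. At depth $r$, descriptions have level $r$ and all positions are at most $rH$. The data at one node therefore has size polynomial in $n$, $m$, and $\log H$.

The relation $u\to^\ell v$ can be tested by repeated squaring of the adjacency matrix. By $(\dagger)$, we can thus recognize cubes, verify decision trees, and compute $[\Delta](i)$. So a witness can be checked in time polynomial in its size and that of $\mathcal K$.

Both $\log m$ and $\log H$ are bounded by polynomials in $n$, $D$, and $\log|W|$. Hence the procedure runs in nondeterministic time
$$2^{\mathrm{poly}(n,\;D,\;\log|W|)},$$
apart from reading the input. For model checking, take $D=|W|^3$. For validity, use the full structure over the propositions of $\varphi$, where $D=1$ and $\log_2|W|\le n$. In both cases the running time is singly exponential in the input. ∎
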